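\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcounter{rem}
\newenvironment{remark}{\par\medskip\noindent\refstepcounter{rem}%
\textsc{Remark \therem.} }{\hfill$\diamond$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\partial}

\begin{document}

\title{Lax representations with non-removable parameter and centroids of
symmetry algebras of PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion, in terms of the symmetry algebra, for a second-order system
of PDEs in any dimension to have a Lax representation with a non-removable
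parameter. For first-order Lax pairs of translation-invariant systems the
criterion is also necessary. The scalar equations of this class fall into twenty
types, in dimensions three to seven.
\end{abstract}

\section{Introduction}

A Lax representation, or differential covering \cite{KV}, presents a nonlinear
PDE as the compatibility condition of an auxiliary system. It is most useful when
it contains a parameter that no gauge transformation removes. How to recognize
from the equation itself that such a representation exists is a long-standing
question. Morozov \cite{M17} proposed to look for the answer in the exotic
cohomology of the symmetry algebra. In \cite{M18} he treated the hyper-CR
Einstein--Weyl equation \cite{Pav,Dun}
\begin{equation}\label{hcr}
u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}
\end{equation}
and the four-dimensional universal hierarchy equation \cite{BP,PSt}
\begin{equation}\label{uhe}
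u_{zz}=u_{tx}+u_xu_{yz}-u_zu_{xy}.
\end{equation}
He recovered their Lax representations
\begin{align}
v_t&=(\lambda^2+\lambda u_x-u_y)\,v_x, & v_y&=-(u_x+\lambda)\,v_x,\label{hcrlax}\\
v_t&=\lambda^2v_x+(\lambda u_x+u_z)\,v_y, & v_z&=\lambda v_x+u_xv_y\label{uhelax}
\end{align}
from the Maurer--Cartan forms of non-central extensions of the symmetry algebras.
Further equations, hierarchies and nonisospectral representations were obtained in
\cite{M19,M21a,M21b,M23}. These works proceed example by example: a suitable
combination of Maurer--Cartan forms has to be found, and its existence is not
guaranteed in advance.

The present paper proves general theorems. In place of a cocycle we use a linear
map on the symmetry algebra that commutes with the adjoint action, that is, an
element of the centroid. Allowing partially defined maps leads to the notion of a
\emph{spectral module}. The results are as follows.
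\begin{enumerate}
\item A nondegenerate spectral module, together with two vanishing conditions on
the stabilizer of a 1-jet, gives a Lax representation whose members are pairwise
inequivalent. This holds for quasilinear second-order systems with any numbers of
variables and unknowns (Theorems \ref{levi} and \ref{crit}).
\item A hyperbolic second-order equation in three variables has such a
representation whenever it admits a perfect transitive algebra of point symmetries
with a cyclic centroid element. Nothing else is assumed about its form
(Theorem \ref{cent}).
\item For translation-invariant systems $\sigma^{ij}(\nabla u)\,u^\alpha_{ij}=0$
with $\operatorname{rank}\sigma\ge3$, every Lax pair of vector fields with
coefficients depending on $\nabla u$ and $\lambda$ comes from a spectral module
(Theorem \ref{conv}). This classifies the scalar equations with such pairs in all
dimensions (Corollary \ref{list}).
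\end{enumerate}
Systems \eqref{hcrlax} and \eqref{uhelax} follow without any extension of the
algebras. The criterion also applies to an equation whose symmetry algebra has no
exotic cohomology (Remark \ref{vw}). On the other hand, we exhibit equations that
admit all the symmetries of \eqref{uhe} and have no dispersionless Lax pair
(Proposition \ref{nolax}).

Several ingredients have antecedents. Integrable equations were built from
Veronese and Kronecker webs, and from Nijenhuis operators on the space of
independent variables, in \cite{Zak,KP,Pan,PSz}, see also \cite{Tur}. Identity
\eqref{bracket} below is a version for pencils of the bracket identity used there.
In those works the geometric structure is the input and the equation is the output,
whereas we extract the structure from the symmetries of a given equation.
Particular equations were reconstructed from their symmetries in \cite{KM}.
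Calderbank and Kruglikov \cite{CK} characterized the existence of dispersionless
Lax pairs in dimensions three and four by curvature conditions on solutions.
Steps 1 and 2 in the proof of Theorem \ref{conv} are elementary counterparts of
their characteristic and projective properties. The three-dimensional part of
Corollary \ref{list} is due to Ferapontov and Moss \cite{FM}. Kronecker normal
forms were applied to first-order two-component systems in dimension four in
\cite{DFKN}.

\section{Preliminaries}

We work locally, in the real-analytic category.

\subsection{Symmetries and differential coverings}

Let $J^k$ be the space of $k$-jets of functions $u^1,\dots,u^m$ of
$x^1,\dots,x^n$. A point $\theta\in J^1$ is a point $q\in J^0$ together with the
$n$-plane $T\subset T_qJ^0$ spanned by the total derivatives $D_i$. Put
$N=T_qJ^0/T$. The fibre $J^2_\theta$ of $J^2\to J^1$ is an affine space over
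$S^2T^*\otimes N$. A system $\E\subset J^2$ is \emph{quasilinear} if its fibres
$\E_\theta$ are affine subspaces. The direction $S\subset S^2T^*\otimes N$ of
$\E_\theta$ is the \emph{symbol}. We denote by $\mathfrak{sym}(\E)$ the Lie algebra
of point symmetries, regarded as vector fields on $J^0$, and by $\odot$ the
symmetric product.

Let $\Pi$ assign a $k$-plane in $T$ to each $\theta$, with $k<n$. After
renumbering, $\Pi$ is spanned by $D_i-\sum_{j>k}C_i^jD_j$, $i\le k$. Its
involutivity is a condition on 2-jets. If it holds on $\E$, the system
\[
v_{x^i}=\sum_{j>k}C_i^j\,v_{x^j},\qquad i\le k,
\]
defines a covering $\tau_\Pi$ of the infinite prolongation of $\E$. Its fibre
coordinates are the derivatives $v_I$ of $v$ in $x^{k+1},\dots,x^n$, $\#I\ge0$. An
\emph{equivalence} of coverings is an invertible map that is identical on $\E$ and
commutes with the extended total derivatives. A parameter is \emph{removable} if
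the coverings for its different values are equivalent.

\begin{lemma}\label{ineq}
If $\Pi$ and $\Pi'$ have the same rank and differ at every point, then $\tau_\Pi$
and $\tau_{\Pi'}$ are inequivalent.
\end{lemma}

\begin{proof}
Let $\Phi$ be the pull-back of $v'$ under an equivalence. It is annihilated by a
field $X+\sum_{j>k}c^jD_j\in\Pi'$ with $X\in\Pi$ and $c\ne0$. Suppose that $\Phi$
depends on some $v_I$, and let $l$ be the highest order that occurs. The field $X$
does not raise the order in $v$. So the terms of order $l+1$ give
\[
\Bigl(\sum_{j>k} c^j\xi_j\Bigr)
\Bigl(\sum_{\#I=l}\frac{\p\Phi}{\p v_I}\,\xi^I\Bigr)=0
\]
as a polynomial in $\xi$, which is impossible. Hence $\Phi$ and all its total
derivatives are functions on the base, and the map is not invertible.
\end{proof}

\subsection{Centroids and spectral modules of Lie algebras}

Let $\mathfrak s$ be a Lie algebra. For $a=(a_0,a_1)\in\mathfrak s\oplus\mathfrak s$
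put $a^\lambda=a_0+\lambda a_1$ and $a^\infty=a_1$. A subspace
$\rr\subset\mathfrak s\oplus\mathfrak s$ is a \emph{spectral module} of
$\mathfrak s$ if for all $a,b\in\rr$
\begin{equation}\label{module}
([a_i,b_0],[a_i,b_1])\in\rr\quad(i=0,1),\qquad [a_0,b_1]=[a_1,b_0].
\end{equation}
Its \emph{normalizer} $\n$ is the Lie algebra of pairs
$(X,\mu)\in\mathfrak s\times\mathfrak{gl}_2$ such that the map
$a\mapsto([X,a_0],[X,a_1])+\mu a$ preserves $\rr$.

The main example is as follows. Let $\mathfrak i$ be an ideal of a subalgebra
$\g\subset\mathfrak s$, and let $K\colon\mathfrak i\to\g$ be a linear map with
\begin{equation}\label{centroid}
K[X,Y]=[X,KY],\qquad X\in\g,\quad Y\in\mathfrak i.
\end{equation}
Then $\rr=\{(Y,KY)\}$ satisfies \eqref{module}, and $(X,0)\in\n$ for all $X\in\g$.
For $\mathfrak i=\g$ the maps $K$ form the \emph{centroid} of $\g$.

\section{Spectral modules and Lax representations}

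\subsection{The Levi form}

Let $\rr$ be a spectral module of a Lie algebra of vector fields on $J^0$. Put
\[
R_q=\{(a_0(q),a_1(q))\mid a\in\rr\},\qquad
\Delta_\theta=R_q\cap(T\oplus T),\qquad
\Pi_\lambda=\{a^\lambda\mid a\in\Delta_\theta\}.
\]
We restrict to an open set where $R$ and $\Delta$ have constant rank. We call $\rr$
\emph{nondegenerate} if on this set
\begin{itemize}
\item[(N1)] the map $a\mapsto a^\lambda$ is injective on $R_q$ for all $\lambda$ in
some interval;
\item[(N2)] $\dim\Delta\ge2$, and the components of the elements of $\Delta$ span a
space of dimension greater than $\dim\Delta$.
\end{itemize}
The parameter of the coverings below ranges over the interval in (N1).

Let $M$ be the graph of a function $f$, passing through $q$ with tangent plane $T$,
and put $F=f(x)-u$. For $a,b\in\rr$ with values in $\Delta_\theta$ define the
\emph{Levi form}
\begin{equation}\label{L}
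L(a,b)=\bigl(a_0(b_1F)-a_1(b_0F)\bigr)(q)\in\R^m\cong N.
\end{equation}
By \eqref{module}, $L(a,b)+L(b,a)=([a_0,b_1]-[a_1,b_0])F(q)=0$. The form depends
only on the value of $a$ at $q$, hence by skew-symmetry only on the value of $b$.
Since $F$, $a_iF$ and $b_iF$ vanish at $q$, replacing $F$ by $GF$ with a matrix
function $G$ multiplies $L$ by $G(q)$. So $L$ is a well-defined affine map
$J^2_\theta\to\Lambda^2\Delta^*\otimes N$. Its linear part $\ell$ is contraction
with
\begin{equation}\label{minor}
a_0\odot b_1-a_1\odot b_0 .
\end{equation}
We call the system $L=0$ the \emph{Levi equation} of $\rr$.

Condition (N2) implies $\ell\neq0$. Indeed, suppose that \eqref{minor} always
vanishes and take $a\neq0$. If $a_0,a_1$ are independent, unique factorization
gives $\Delta=\R a$. Otherwise $a^\lambda=0$ for some $\lambda\in\R\cup\{\infty\}$,
and then $b^\lambda=0$ for all $b\in\Delta$. Both cases contradict (N2).

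\begin{theorem}\label{levi}
Let $\rr$ be nondegenerate. For each $\lambda$, the distribution $\Pi_\lambda$ is
involutive at a 2-jet if and only if $L=0$ at this jet. Over any system on which
$L$ vanishes, the coverings $\tau_{\Pi_\lambda}$ are pairwise inequivalent.
\end{theorem}

\begin{proof}
Take two sections of $\Delta$ along $M$. Extend them to finite sums
$A=\sum\varphi\,a$ and $B=\sum\psi\,b$, where $a,b\in\rr$ and $\varphi,\psi$ are
functions on $J^0$. By \eqref{module} the expression
\[
\sum\Bigl(\varphi\psi\,([a_i,b_0],[a_i,b_1])+\varphi\,a_i(\psi)\,b
-\psi\,b_i(\varphi)\,a\Bigr)
\]
is a section of $R$. Call it $U$ for $i=0$ and $W$ for $i=1$. The Leibniz rule
gives
\[
U_0=[A_0,B_0],\qquad U_1+W_0=[A_0,B_1]+[A_1,B_0],\qquad W_1=[A_1,B_1].
\]
These three fields are tangent to $M$, and
\begin{equation}\label{bracket}
[A^\lambda,B^\lambda]=(U+\lambda W)^\lambda .
\end{equation}
Furthermore,
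\[
U_1F=A_0(B_1F)-B_0(A_1F)+\sum\varphi\psi\,\bigl(b_0(a_1F)-b_1(a_0F)\bigr).
\]
The first two terms vanish on $M$, and the sum equals $-L(A,B)$. So the image of
$U+\lambda W$ in $R/\Delta\subset N\oplus N$ is
\begin{equation}\label{class}
\bigl(\lambda L(A,B),\,-L(A,B)\bigr).
\end{equation}
If $L=0$, then $U+\lambda W\in\Delta$ and \eqref{bracket} lies in $\Pi_\lambda$.
Conversely, if \eqref{bracket} lies in $\Pi_\lambda$, then $U+\lambda W\in\Delta$ by
(N1), and so $L(A,B)=0$.

If $\Pi_\lambda=\Pi_{\lambda'}$ at a point and $\lambda\ne\lambda'$, this space
contains both components of every element of $\Delta$, contrary to (N2). Lemma
\ref{ineq} completes the proof.
\end{proof}

\subsection{Existence criteria}

Now let $\rr$ be a spectral module of $\mathfrak{sym}(\E)$. We use the symmetries
to force $L$ to vanish on $\E$.

Take $(X,\mu)\in\n$ and let $\Phi_\tau$ be the flow of $X$. For $a\in\rr$, all
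Taylor coefficients in $\tau$ of $e^{\tau\mu}(\Phi_{-\tau})_*a$ belong to $\rr$. By
analyticity, the 1-jet of this pair at any point is the 1-jet of an element of
$\rr$. Formula \eqref{L} involves only the 1-jets of $a$ and $b$ and commutes with
diffeomorphisms. It is multiplied by $\det\gamma$ when $a,b$ are replaced by
$\gamma a,\gamma b$ with $\gamma\in GL_2$. Thus $R$ and $\Delta$ are invariant
under $\n$. Moreover, $L\colon J^2_\theta\to\mathcal L$ is equivariant under the
stabilizer $\n_\theta$, where $\mathcal L$ is the module
$\Lambda^2\Delta^*\otimes N$ twisted by this determinant.

If $(X,0)\in\n$ and $X$ has zero 1-jet at $q$, then $X$ acts trivially on
$\mathcal L$ and acts on $J^2_\theta$ by a translation. These translations form a
submodule $V\subset S$.

\begin{theorem}\label{crit}
Let $\E$ be a quasilinear second-order system and let $\rr$ be a nondegenerate
spectral module of $\mathfrak{sym}(\E)$. Suppose that on an open subset of $J^1$
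\[
\textup{(A)}\quad H^0(\n_\theta,\mathcal L)=0,\qquad\qquad
\textup{(B)}\quad \ell|_S=0 .
\]
Then $\Pi_\lambda$ is a Lax representation of $\E$ with a non-removable parameter.
Condition \textup{(B)} follows from
\[
\textup{(B$'$)}\quad \operatorname{Hom}_{\n_\theta}(S/V,\mathcal L)=0 .
\]
Condition \textup{(A)} holds if $\n_\theta$ contains $(H,0)$, where the linear part
of $H$ at $q$ is the identity. On an open orbit of $\n$ it suffices to check the
conditions at one point.
\end{theorem}

\begin{proof}
By (B), $L$ is constant on $\E_\theta$. This constant is $\n_\theta$-invariant, so
it vanishes by (A), and Theorem \ref{levi} applies. The map $\ell$ is equivariant
and vanishes on $V$, so (B$'$) implies (B). The element $(H,0)$ acts on $\Delta$
and $N$ by the same nonzero scalar, and hence on $\mathcal L$ by the opposite
scalar. The last statement follows from invariance under $\n$.
\end{proof}

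If $S=\ker\ell$, the system $\E$ coincides with the Levi equation, so it is
equivalent to the compatibility condition. This is automatic for a single equation
in one unknown, because $\ell\neq0$.

For perfect algebras, that is, when $[\g,\g]=\g$, the conditions can be derived
from the centroid. Let $m=1$ and $n\ge3$. We say that $S$ is of \emph{Veronese
type} if, in some basis $f_0,\dots,f_{n-1}$ of $T$, its annihilator is spanned by
\begin{equation}\label{veronese}
f_i\odot f_{j+1}-f_{i+1}\odot f_j,\qquad 0\le i<j\le n-2 .
\end{equation}
For $n=3$ this just says that $\E$ is a single \emph{hyperbolic} equation, meaning
that its principal part is a nondegenerate indefinite quadratic form.

\begin{theorem}\label{cent}
Let $\E$ be a hyperbolic second-order equation in three variables, possibly fully
nonlinear, or a quasilinear system of Veronese type in $n\ge3$ variables. Let
$\g\subset\mathfrak{sym}(\E)$ be perfect and transitive on $J^0$. Suppose that an
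element $K$ of the centroid of $\g$ preserves a stabilizer $\g_q$ and is cyclic on
$\g/\g_q$, that is, has minimal polynomial of degree $n+1$ there. Then near a
generic point $\E$ is the Levi equation of the graph of some $K'\in\R[K]$, and it
has a Lax representation with a non-removable parameter.
\end{theorem}

\begin{proof}
\emph{Step 1: the stabilizer.} Put $\A=\R[K]$. If $w\in\A$ vanishes on $\g/\g_q$,
then $w\g$ is an ideal contained in $\g_q$, and it is zero by transitivity and
analyticity. So $\dim\A=n+1$, and for some $e\in\g$ the map $w\mapsto(we)(q)$
identifies $\A$ with $T_qJ^0$. The fields with zero 1-jet at $q$ form the
$\A$-submodule $\g^2=\{X\in\g_q\mid[\g,X]\subset\g_q\}$. The bracket is
$\A$-bilinear, so $[\A e,\A e]=0$ and
\begin{equation}\label{perfect}
\g=[\g,\g]=[e,\g_q]+[\g_q,\g_q].
\end{equation}
Evaluation at $q$ gives $H\in\g_q$ with $[e,H](q)=e(q)$. The linear part of $wH$ is
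multiplication by $w$. The linear part of any element of $\g_q$ is $\A$-linear, so
$\g_q=\A H+\g^2$ and $[\g_q,\g_q]\subset\g^2$. Now \eqref{perfect} gives
$H\equiv w_0[e,H]+[e,Y]$ modulo $\g^2$, with $Y\in\g^2$. Evaluation at $q$ shows
that $w_0=0$. Hence $[e,[e,Y]](q)=e(q)$, and the second derivative of $wY$ at $q$
is the map $(f,f')\mapsto wff'$.

\emph{Step 2: the symbol.} Let $\alpha_0\in\A^*$ be the coefficient of $K^n$ in the
basis $1,K,\dots,K^n$. The pairing $\alpha_0(ff')$ is nondegenerate. So a generic
hyperplane is $T=\ker\alpha=w\langle1,K,\dots,K^{n-1}\rangle$, where $w$ is
invertible and $\alpha=\alpha_0(w^{-1}\,\cdot\,)$. The fields $\A H$ move $\alpha$
in all directions, so the orbit of $\theta=(q,T)$ is open.

The fields $\A Y$ translate $J^2_\theta$ by the space $V_0$ of forms
$\alpha(w'ff')$ on $T$, $w'\in\A$. Products of elements of $T$ span $\A$, so
$\dim V_0=n+1$. The annihilator of $V_0$ is the kernel of the multiplication map
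$S^2T\to\A$.

\emph{Step 3: quasilinearity for $n=3$.} The field $H$ acts on $J^2_\theta$ by
dilations about a point $o$. Choose $j\in\E_\theta$ outside $o+V_0$. This is
possible since $\dim\E_\theta=5$ and $\dim V_0=4$. The orbit of $j$ under $H$ and
$V_0$ lies in $\E_\theta$ and is open in the affine hyperplane $o+V_0+\R(j-o)$. So
$\E_\theta$ coincides with this hyperplane near $j$. As the orbit of $\theta$ is
open, $\E$ is quasilinear near $j$.

\emph{Step 4: the element $K'$.} Since $V_0\subset S$, the tensors
\eqref{veronese} give relations $f_if_{j+1}=f_{i+1}f_j$ in $\A$. If we identify
$f_k$ with the polynomial $z^k$, these tensors span the kernel of multiplication of
polynomials. So we may replace the basis by $z^k(1+sz)^{n-1-k}$ for any $s\in\R$.
The resulting vectors $f_0(s)$ span $T$.

The hyperplane $T$ contains no nonzero ideal, so it is not an ideal and lies in
none of the finitely many maximal ideals of $\A$. Thus $f_0$ is invertible for
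generic $s$. Put $K'=f_1f_0^{-1}$. The relations give $K'f_j=f_{j+1}$ for
$j\le n-2$. If $K'$ preserved $T$, then $\alpha\circ K'$ would be proportional to
$\alpha$ and $K'$ would be a scalar, which it is not. So for the graph of $K'$ the
space $\Delta$ is spanned by the pairs $(f_j,f_{j+1})$. This module is
nondegenerate, $\ker\ell=S$ by \eqref{minor}, and $H$ gives (A). Theorem
\ref{crit} applies.
\end{proof}

\section{Hyper-CR Einstein--Weyl equation}

\subsection{Contact symmetries}

Put $Z=t+hy+h^2x+h^3u\in\R[h]/(h^4)$. For a function $A(t)$, let $X_k(A)$ be the
vector field whose components along $\p_t,\p_y,\p_x,\p_u$ are the coefficients of
$1,h,h^2,h^3$ in $h^kA(Z)$. For $0\le k\le3$ these are the symmetries of
\eqref{hcr} denoted by $\phi_k(A)$ in \cite{M18}. They satisfy
\[
[X_i(A),X_j(B)]=X_{i+j}(AB'-BA')
\]
and span a perfect transitive algebra $\g$.

\subsection{Centroid and Lax representation}

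The map $K\colon X_k(A)\mapsto X_{k+1}(A)$ lies in the centroid of $\g$. It acts on
tangent vectors by $\p_t\mapsto\p_y\mapsto\p_x\mapsto\p_u\mapsto0$, so Theorem
\ref{cent} applies. At the zero 1-jet we can take
$(f_0,f_1,f_2)=(\p_t,\p_y,\p_x)$, which gives $K'=K$. At an arbitrary 1-jet
\[
\Delta=\langle(D_t+u_yD_x,\;D_y),\ (D_y+u_xD_x,\;D_x)\rangle .
\]
The covering is $v_t+u_yv_x+\lambda v_y=0$, $v_y+(u_x+\lambda)v_x=0$, which is
\eqref{hcrlax}.

\begin{remark}
The twelve-dimensional subalgebra with $\deg A\le2$ is already perfect and suffices
for this derivation. The two further symmetries that carry the exotic cocycle in
\cite{M18} are not used.
\end{remark}

\begin{remark}\label{vw}
Consider the Veronese web equation
$c_1u_tu_{xy}+c_2u_xu_{ty}+c_3u_yu_{tx}=0$, where $c_i\neq0$ and $c_1+c_2+c_3=0$.
Its full contact symmetry algebra consists of the fields
$A_1(t)\p_t+A_2(x)\p_x+A_3(y)\p_y+A_4(u)\p_u$ \cite[Section 6]{KP}. This algebra is
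perfect, so its first cohomology vanishes and there is no exotic differential to
start the method of \cite{M18}. Multiplication of the four summands by distinct
constants is a cyclic centroid element, so Theorem \ref{cent} does apply.
\end{remark}

\section{The four-dimensional universal hierarchy equation}

\subsection{Contact symmetries}

By \cite{M18}, the contact symmetry algebra of \eqref{uhe} is spanned by $\p_t$,
$\p_x$, $\p_z$ and
\begin{gather*}
X_0(A)=A\,\p_y+(A_yu-A_tz)\,\p_u,\qquad X_1(A)=A\,\p_u,\qquad A=A(t,y),\\
Y_1=t\p_t-x\p_x-u\p_u,\qquad Y_2=2x\p_x+z\p_z+u\p_u,\qquad Y_3=z\p_x+2t\p_z .
\end{gather*}
Let $\g$ be spanned by $\p_t,\p_x,\p_z$ and all $X_i(A)$. With the convention
$X_2=0$, its nonzero brackets are
\begin{gather*}
[X_i(A),X_j(B)]=X_{i+j}(AB_y-BA_y),\\
[\p_t,X_i(A)]=X_i(A_t),\qquad [\p_z,X_i(A)]=-X_{i+1}(A_t).
\end{gather*}

\subsection{Spectral module and Lax representation}

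These brackets show that the map
\[
K\p_t=-\p_z,\qquad K\p_z=-\p_x,\qquad KX_i(A)=X_{i+1}(A)
\]
satisfies \eqref{centroid} on the ideal
$\mathfrak i=\langle\p_t,\p_z,X_i(A)\rangle$ of $\g$. For its graph $\rr$,
\begin{align*}
R&=\langle(\p_t,-\p_z),\ (\p_z,-\p_x),\ (\p_y,\p_u),\ (\p_u,0)\rangle,\\
\Delta&=\langle(D_t-u_zD_y,\,-D_z),\ (D_z-u_xD_y,\,-D_x)\rangle .
\end{align*}
So $\rr$ is nondegenerate, and $\Pi_\lambda$ gives system \eqref{uhelax}. We show
that the symmetries force its compatibility, by checking (A) and (B$'$).

We have $[\operatorname{ad}Y_1,K]=K$ and $[\operatorname{ad}Y_2,K]=-K$. So $Y_1$
and $Y_2$ enter $\n$ with opposite diagonal matrices $\mu$. The map
$\operatorname{ad}Y_3$ sends $\p_t,\p_z,\p_x,X_i(A)$ to
$-2\p_z,-\p_x,0,-2X_{i+1}(tA_t)$. So $Y_3$ enters $\n$ with $\mu a=(-a_1,0)$.

Let $\theta$ be the 1-jet of $u=x$ at the origin. Its orbit is open, because $\g$
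is transitive on $J^0$ and $X_1(t),X_1(y),X_0(t),X_0(y)$ move $u_t,u_y,u_z,u_x$.
The Euler field $Y_1+Y_2+X_0(y)$ gives (A).

The fields $X_i(A)$ with $A=t^2,ty,y^2$ show that $V$ contains the quadratic forms
$t^2$, $ty$, $y^2$, $tz$, $tx-yz$ and $xy$. Since $\dim S=9$, every linear function
on $S/V$ is a combination of $u_{xx},u_{xz},u_{zz}$. The element $Y_3-X_0(t)$ fixes
$\theta$ and is nilpotent, so it acts by zero on the line $\mathcal L$. It acts on
the three functions by $u_{zz}\mapsto-2u_{xz}$, $u_{xz}\mapsto-u_{xx}$,
$u_{xx}\mapsto0$. Hence an equivariant map $S/V\to\mathcal L$ is a multiple of
$u_{xx}$.

Finally, $Y_2+X_0(y)=2x\p_x+y\p_y+z\p_z+2u\p_u$ fixes $\theta$. Under this scaling
$\mathcal L$ has the weight of the form $tx$, because $\ell(tx)\ne0$. The form
$x^2$ has a different weight, so the multiple is zero. This proves (B$'$).

\begin{remark}
The derivation of \eqref{uhelax} in \cite{M18} takes two successive extensions,
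which add $6$ and $18$ Maurer--Cartan forms. Here the single map $K$ replaces both.
\end{remark}

\subsection{A deformation without a Lax pair}

Quasilinearity cannot be omitted in dimension four. Put
$I=u_{zz}-u_{tx}-u_xu_{yz}+u_zu_{xy}$ and $P=u_{xx}u_{zz}-u_{xz}^2$.

\begin{proposition}\label{nolax}
For $c\ne0$ the equation $u_{xx}I=cP$ admits every contact symmetry of \eqref{uhe}.
It has no nondegenerate dispersionless Lax pair in the sense of
\textup{\cite{CK}}, isospectral or not.
\end{proposition}

\begin{proof}
The functions $u_{xx},I,P$ are relative invariants. Their multipliers are
$(A_y,A_y,2A_y)$ for $X_0(A)$, $(1,-1,0)$ for $Y_1$, $(-3,-1,-4)$ for $Y_2$, and
zero for the other generators. This proves the first claim.

Where $u_xu_{xx}\neq0$, the principal part is proportional to
\[
I(\xi)-c\,(\xi_z-u_{xz}u_{xx}^{-1}\xi_x)^2,\qquad
I(\xi)=\xi_z^2-\xi_t\xi_x-\xi_y(u_x\xi_z-u_z\xi_x),
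\]
and has signature $(2,2)$. For such an equation a nondegenerate dispersionless Lax
pair makes the conformal structure half-flat on every solution \cite{CK}. This in
turn implies the Monge--Amp\`ere property \cite{BFKN}: each fibre $\E_\theta$ lies
in the zero set of a nonzero linear combination $G$ of minors of all orders of the
matrix $(u_{ij})$.

Our fibre is a quadric of rank three, hence irreducible, so $G$ would vanish on its
complexification. On a line with direction $(\xi_i\xi_j)$, the polynomial
$u_{xx}I-cP$ has leading coefficient $\xi_x^2I(\xi)$. A generic such line therefore
meets the quadric in two points. But $G$ is affine on lines of rank-one direction.
So $G=0$, a contradiction.
\end{proof}

Thus admitting the symmetry algebra of \eqref{uhe}, with its exotic cocycles, does
not by itself produce such a Lax pair.

\section{Translation-invariant systems}

\subsection{Necessity of the criterion}

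Put $p=(u^\alpha_i)$ and consider the systems
\begin{equation}\label{sys}
\sum_{i,j}\sigma^{ij}(p)\,u^\alpha_{ij}=0,\qquad \alpha=1,\dots,m,\qquad
\operatorname{rank}\sigma\ge3 .
\end{equation}
A \emph{first-order Lax pair} for \eqref{sys} is a family of 2-planes
$\Pi(p,\lambda)\subset\R^n\cong T$ with $\p_\lambda\Pi\ne0$ such that, for each
$\lambda$ in an interval, $\Pi$ is involutive exactly at the 2-jets satisfying
\eqref{sys}. No form of the dependence on $p$ or $\lambda$ is prescribed.

The translations form an Abelian symmetry algebra $\mathfrak t=\R^{n+m}$. Every
subspace of $\mathfrak t\oplus\mathfrak t$ is a spectral module, and the dilations
about points of $J^0$ give (A).

\begin{theorem}\label{conv}
Near a generic point, system \eqref{sys} has a first-order Lax pair if and only if
$\mathfrak t$ has a nondegenerate spectral module $\rr$ with $\dim\rr=2m+2$ and
$\dim\Delta=2$ that satisfies \textup{(B)}. After a change of the parameter
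independent of $p$, every first-order Lax pair is the family $\Pi_\lambda$ of such
a module. The pair determines the module up to $GL_2$.
\end{theorem}

\begin{proof}
Given $\rr$, condition (B) makes \eqref{minor} a nonzero multiple of $\sigma$. So
$S=\ker\ell$, and Theorems \ref{levi} and \ref{crit} give the pair. Conversely, let
$\Pi=\langle X,Y\rangle$ be a first-order Lax pair.

\emph{Step 1: the form of $\sigma$.} For a fixed covector $\eta$ annihilating
$\Pi$, let $X_\alpha$ be the vector with components
$\eta(\p X/\p p^\alpha_j)$, $j=1,\dots,n$, and define $Y_\alpha$ likewise. The
function $\eta([X,Y])$ is linear in the $u^\alpha_{ij}$ and vanishes on
\eqref{sys}. Hence
\begin{equation}\label{curv}
X\odot Y_\alpha-Y\odot X_\alpha=\kappa_\alpha\sigma,
\end{equation}
and $\kappa_\alpha\ne0$ for some $\eta$ and $\alpha$. Fixing $\lambda=\lambda_0$, we
get $\sigma=a_0\odot b_1-a_1\odot b_0$ with $a_0=X$, $b_0=Y$. Put
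$\Delta(p)=\langle a,b\rangle\subset\R^n\oplus\R^n$. Since $\sigma$ is not a
product of two complex vectors,
\begin{equation}\label{G}
c^\zeta\ne0\quad\text{for all nonzero }c\in\Delta\otimes\mathbb C
\text{ and all }\zeta\in\mathbb{CP}^1 .
\end{equation}
If $\operatorname{rank}\sigma=4$, the vectors $a_i,b_i$ are independent. If
$\operatorname{rank}\sigma=3$, they satisfy one relation $c_1=c'_0$ with
$c,c'\in\Delta$. By \eqref{G}, $c$ and $c'$ are independent, so we may assume
$a_1=b_0$.

The planes $\Pi$ with $\sigma\in\Pi\odot\R^n$ correspond to the rulings of a
quadric surface in the first case and to the tangents of a conic in the second.
Thus $\Pi=\langle a^\zeta,b^\zeta\rangle$, where $\zeta=\zeta(p,\lambda)$ and
$\p_\lambda\zeta\neq0$. Take $X=a^\zeta$ and $Y=b^\zeta$, so that
$\sigma=X\odot b_1-Y\odot a_1$. Unique factorization in \eqref{curv} gives
\[
X_\alpha=\kappa_\alpha a_1+\nu_\alpha X,\qquad
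Y_\alpha=\kappa_\alpha b_1+\nu_\alpha Y,
\]
with $\kappa_\alpha,\nu_\alpha$ linear in $\eta$. Let $\delta_\xi$ be the
derivative in $p$ along $\xi\in\operatorname{Hom}(\R^n,\R^m)$ at fixed $\lambda$.
For every constant combination $c$ of $a$ and $b$ we obtain
\begin{equation}\label{var}
(\delta_\xi c)^\zeta+(\delta_\xi\zeta)\,c_1\equiv\Gamma(\xi c_0,\xi c_1)\pmod\Pi,
\end{equation}
where the linear map $\Gamma\colon\R^m\oplus\R^m\to\R^n$ depends only on $p$ and
$\lambda$.

\emph{Step 2: the parameter is projective.} At fixed $p$, regard $\delta_\xi\zeta$
as a function of $\zeta$. Take $c=a+sb$ and $\xi$ with $\xi c_0=\xi c_1=0$. The
exterior product of \eqref{var} with $c^\zeta\wedge b^\zeta$ shows that
\[
(\delta_\xi\zeta)\;c_1\wedge c_0\wedge\bigl(b^s+(\zeta-s)\,b_1\bigr)
\]
is a polynomial in $\zeta$ of degree at most three. Here
$c_1\wedge c_0\wedge b_1\ne0$, while $c_1\wedge c_0\wedge b^s$ is independent of it
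in rank four and is zero in rank three. So $(\zeta-s)\,\delta_\xi\zeta$ is a
polynomial of degree at most three.

For any three distinct values of $s$ the planes $\langle c_0,c_1\rangle$ have zero
intersection, so the corresponding $\xi$ span $\operatorname{Hom}(\R^n,\R^m)$.
Hence for every $\xi$ the function $\delta_\xi\zeta$ is rational, is $O(\zeta^2)$
at infinity, and has its poles in any prescribed triple of points. It is therefore
a polynomial of degree at most two.

The functions $\zeta(\cdot,\lambda)$ thus solve one Riccati system, and their
cross-ratios do not depend on $p$. So $\zeta(p,\lambda)$ is a M\"obius function of
$\zeta(p_0,\lambda)$, for a fixed $p_0$. Take $\zeta(p_0,\lambda)$ as the new
parameter, and absorb the M\"obius map in a linear change of the components
$(c_0,c_1)$. From now on $\zeta=\lambda$.

\emph{Step 3: the variation of $\Delta$.} If $w\in\R^n\oplus\R^n$ satisfies
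$w^\lambda\in\Pi(p,\lambda)$ for all $\lambda$ in an interval, then $w\in\Delta$.
Indeed, the coefficients of $w^\lambda$ in the basis $a^\lambda,b^\lambda$ are
rational functions. By \eqref{G} they have no poles on $\mathbb{CP}^1$, so they are
constant. In view of \eqref{var}, it follows that the linear map
$\xi\otimes c\mapsto\delta_\xi c\bmod\Delta$ factors through
$\xi\otimes c\mapsto(\xi c_0,\xi c_1)$.

Now embed $\R^n$ in $\mathfrak t$ as the graph $T$ of $p$, so that
$\Delta(p)\subset\mathfrak t\oplus\mathfrak t$. Differentiating this embedding adds
the vertical vectors $\xi c_0$ and $\xi c_1$ to the two components of
$\delta_\xi c$. Therefore
\begin{equation}\label{dc}
dc\equiv\sum_{\alpha=1}^m\sum_{i=0}^1 e_{\alpha i}\,\omega^\alpha(c_i)
\pmod\Delta,\qquad \omega^\alpha(w)=\sum_jw^j\,dp^\alpha_j ,
\end{equation}
where the $e_{\alpha i}(p)\in\mathfrak t\oplus\mathfrak t$ do not depend on $c$ and
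project to a basis of $N\oplus N$. Put $R(p)=\Delta+\langle e_{\alpha i}\rangle$.
Then $\dim R=2m+2$ and $R\cap(T\oplus T)=\Delta$.

\emph{Step 4: $R$ is constant.} By \eqref{dc}, $dc$ takes values in $R$. The
exterior derivative of \eqref{dc} gives
\[
\sum_{\alpha,i}de_{\alpha i}\wedge\omega^\alpha(c_i)\equiv0\pmod R .
\]
For $c\neq0$ the $2m$ forms $\omega^\alpha(c_i)$ are independent by \eqref{G}. By
Cartan's lemma each $de_{\alpha i}\bmod R$ is a combination of them. This holds for
every $c\ne0$, and the planes $\langle c_0,c_1\rangle$ have zero intersection.
Hence $de_{\alpha i}\equiv0\pmod R$. So $R$ does not depend on $p$, and $\rr=R$ is a
spectral module of $\mathfrak t$. It has $\Pi_\lambda=\Pi$, satisfies (N2) and (B),
and its Levi equation is \eqref{sys}.

\emph{Step 5: nondegeneracy and uniqueness.} Suppose that $w\in R$ is nonzero and
$w^\lambda=0$ for some $\lambda$ in the interval. By \eqref{G}, $w\notin\Delta$, so
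its image in $N\oplus N$ is $(\lambda\nu,-\nu)$ with $\nu\ne0$. Take a 2-jet with
$L(a,b)=\nu$. Formulas \eqref{bracket} and \eqref{class} were derived without (N1).
They give $U+\lambda W-w\in\Delta$, and show that $\Pi_\lambda$ is involutive at
this jet. But the jet does not satisfy \eqref{sys}. This contradiction proves (N1).

The parameter in Step 2 is unique up to a M\"obius map. Given the parameter, the
pair determines $\Delta(p)$ by Step 3. By \eqref{dc}, the spaces $\Delta(p)$
span $R$.
\end{proof}

\subsection{Scalar equations}

For every $m$, Theorem \ref{conv} reduces the classification under linear changes
of $(x,u)$ to that of the matrix pencils $\rr\to\mathfrak t$,
$a\mapsto a^\lambda$. By Kronecker's theorem \cite[Chapter XII]{Gan}, a complex
pencil that is injective for generic $\lambda$ is a direct sum of uniquely
determined blocks of two kinds:
\begin{itemize}
\item $\mathsf L_k$, $k\ge0$, spanned by $(e_0,e_1),\dots,(e_{k-1},e_k)$, where
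$e_0,\dots,e_k$ is a basis of a $(k+1)$-dimensional space;
\item $\mathsf J_k$, $k\geq 1$, which after a M\"obius change of $\lambda$ is the
graph of a Jordan block of size $k$.
\end{itemize}
A block $\mathsf L_0$ corresponds to an independent variable that enters the
equation and the pair only as a parameter. We discard such variables, and write
direct sums of blocks as products.

\begin{corollary}\label{list}
Let $m=1$. Up to complex linear changes of $(x,u)$ and changes of the parameter,
equations \eqref{sys} equipped with a first-order Lax pair correspond bijectively
to the following pencils, in which different Jordan blocks have different
eigenvalues:
\[
\begin{array}{c|l}
n&\text{pencils}\\ \hline
3&\mathsf J_4,\quad \mathsf J_3\mathsf J_1,\quad \mathsf J_2^2,\quad
  \mathsf J_2\mathsf J_1^2,\quad \mathsf J_1^4\\[2pt]
4&\mathsf L_1\mathsf J_3,\quad \mathsf L_1\mathsf J_2\mathsf J_1,\quad
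  \mathsf L_1\mathsf J_1^3,\quad \mathsf L_2\mathsf J_2,\quad
  \mathsf L_2\mathsf J_1^2,\quad \mathsf L_3\mathsf J_1,\quad \mathsf L_4\\[2pt]
5&\mathsf L_1^2\mathsf J_2,\quad \mathsf L_1^2\mathsf J_1^2,\quad
  \mathsf L_2\mathsf L_1\mathsf J_1,\quad \mathsf L_2^2,\quad
  \mathsf L_3\mathsf L_1\\[2pt]
6&\mathsf L_1^3\mathsf J_1,\quad \mathsf L_2\mathsf L_1^2\\[2pt]
7&\mathsf L_1^4
\end{array}
\]
There are none for $n\ge8$. The only continuous invariant is the cross-ratio of the
eigenvalues of $\mathsf J_1^4$. In a basis $a^{(1)},\dots,a^{(4)}$ of $\rr$, the
equation for the graph $F=0$ is
\begin{equation}\label{master}
\sum_{i,j,k,l}\varepsilon_{ijkl}\,\bigl(a^{(i)}_0F\bigr)\bigl(a^{(j)}_1F\bigr)
\bigl(a^{(k)}_0a^{(l)}_1F\bigr)=0 ,
\end{equation}
where $\varepsilon$ is the alternating symbol.
\end{corollary}

\begin{proof}
By Theorem \ref{conv} we must find the four-dimensional modules that satisfy (N1)
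and, for generic $T=\ker\alpha$, have $\dim\Delta=2$ and a form \eqref{minor} of
rank at least three. The rank condition is equivalent to \eqref{G}. One direction
was shown in Step 1. Conversely, \eqref{G} prevents $a_i,b_i$ from lying in a
plane, since $a^\zeta\wedge b^\zeta$ would then vanish for some $\zeta$. So these
vectors are independent, or we may take $a_1=b_0$ as their only relation. The rank
is then four or three.

An element with $c^\zeta=0$ has both components proportional to one vector, and it
lies in $\Delta\otimes\mathbb C$ exactly when $\alpha$ annihilates that vector. If
two Jordan blocks share an eigenvalue, the kernel of $c\mapsto c^\zeta$ is at least
two-dimensional for some $\zeta$, and \eqref{G} fails. If the eigenvalues are
distinct, there are finitely many kernel lines, and \eqref{G} holds for generic
$\alpha$. In that case the annihilator of each image $\{c^\zeta\mid c\in\rr\}$ has
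dimension at most $n-2$. A generic $\alpha$ lies in none of them, so
$\dim\Delta=2$.

The indices of the blocks add up to $4$, and $n+1=4+r$, where $r$ is the number of
blocks $\mathsf L_k$. This gives the table. M\"obius maps normalize up to three
eigenvalues. Finally, $\Delta$ is the common kernel of the functionals
$a\mapsto a_0F$ and $a\mapsto a_1F$. Substituting its Pl\"ucker coordinates in
\eqref{L} gives \eqref{master}.
\end{proof}

\begin{remark}
The row $n=3$ recovers the five nonlinear equations of \cite{FM}. Equations
\eqref{hcr} and \eqref{uhe} have types $\mathsf J_4$ and $\mathsf L_2\mathsf J_2$.
The reduced quasi-classical self-dual Yang--Mills equation and the
four-dimensional Mart\'inez Alonso--Shabat equation, which have also been treated
by exotic cohomology \cite{M19,M21a}, have types $\mathsf L_1\mathsf J_3$ and
$\mathsf L_1\mathsf J_2\mathsf J_1$:
\begin{align*}
u_{yz}&=u_{tx}+u_yu_{xx}-u_xu_{xy},&
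\rr&=\langle(\p_t,\p_y),(\p_z,\p_x),(\p_x,\p_u),(\p_u,0)\rangle,\\
u_{ty}&=u_zu_{xy}-u_yu_{xz},&
\rr&=\langle(\p_t,\p_z),(-\p_x,\p_u),(\p_u,0),(0,\p_y)\rangle .
\end{align*}
We do not claim that the other individual equations are new. The new statement is
that the table is complete.
\end{remark}

\section{Conclusion}

The two derivations of \cite{M18} are replaced here by a general criterion. A
spectral module of the symmetry algebra produces the Lax distribution by linear
algebra, and the stabilizer of a 1-jet forces its compatibility. The parameter is
then always non-removable. For first-order Lax pairs of the systems \eqref{sys},
spectral modules account for all cases.

This does not settle the recognition problem for arbitrary PDEs. We have used point
symmetries of second-order systems and obtained isospectral representations, and we
have proved necessity only for the class \eqref{sys}. It remains open whether a
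deformation of conditions \eqref{module} can produce nonisospectral
representations, such as that of the potential Khokhlov--Zabolotskaya equation,
which the method of \cite{M17} does reach.

\end{document}
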